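\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ker{\operatorname{Ker}}
\def\Coker{\operatorname{Coker}}
\def\Image{\operatorname{Im}}
\def\cone{\operatorname{cone}}
\def\codim{\operatorname{codim}}
\def\mod{\operatorname{\mathsf{mod}}}
\def\Fac{\operatorname{\mathsf{Fac}}}
\def\Sub{\operatorname{\mathsf{Sub}}}
\def\tors{\operatorname{\mathsf{tors}}}
\def\ftors{\operatorname{\mathsf{ftors}}}
\def\Db{\mathsf{D^b}}
\def\TT{\mathsf{T}}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\HH{\mathcal{H}}
\def\SSS{\mathcal{S}}
\def\T{\mathcal{T}}
\def\m{\mathfrak{m}}

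\begin{document}
\setlength{\baselineskip}{15pt}
\title{Bicompact torsion classes are functorially finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Asai's conjecture that bicompact torsion classes are functorially finite, for all Artin algebras.
More strongly, if $\Hom(M,N)=0$ and the torsion class generated by $M$ is not functorially finite, then we find an infinite semibrick in $M^\perp\cap{}^\perp N$.
As an application, the lattice of torsion classes determines the poset of support $\tau$-tilting modules.
Finally, we show that the conjecture fails for artinian rings.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Functorially finite torsion classes are the torsion classes that tilting theory can reach: they correspond to support $\tau$-tilting modules and to two-term silting complexes \cite{AIR}.
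A basic problem is to recognize them in the lattice $\tors\Lambda$ of all torsion classes of an algebra $\Lambda$.

For modules $M$ and $N$, let $\TT(M)$ be the smallest torsion class containing $M$, and put
\[M^\perp:=\{X\mid\Hom_\Lambda(M,X)=0\},\qquad {}^\perp N:=\{X\mid\Hom_\Lambda(X,N)=0\}.\]
A torsion class is called \emph{compact} if it has the form $\TT(M)$, \emph{cocompact} if it has the form ${}^\perp N$, and \emph{bicompact} if it has both forms.
Every functorially finite torsion class is bicompact \cite{S}.
Asai \cite{As2} conjectured the converse for finite dimensional algebras over a field.
It has been established in the following cases:
\begin{itemize}
\item $\tau$-tilting finite algebras, whose torsion classes are all functorially finite \cite{DIJ};
\item hereditary algebras \cite{As2};
\item semistable torsion classes, that is, those defined by a linear form on the Grothendieck group \cite{As2}.
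\end{itemize}
The difficulty in general is that a bicompact torsion class does not come with a linear form.

Our first result settles the conjecture, and needs no ground field.

\begin{maintheorem}[Theorem \ref{bicompact}]\label{mt1}
A torsion class over an Artin algebra is bicompact if and only if it is functorially finite.
\end{maintheorem}

If $\Hom_\Lambda(M,N)=0$, then $\TT(M)\subseteq{}^\perp N$, with equality precisely when $M^\perp\cap{}^\perp N=0$.
So Theorem \ref{mt1} asks us to find one nonzero module in $M^\perp\cap{}^\perp N$ when $\TT(M)$ is not functorially finite.
We actually find many.
Recall that a \emph{brick} is a module whose endomorphism ring is a division ring, and a \emph{semibrick} is a set of pairwise Hom-orthogonal bricks.

\begin{maintheorem}[Theorem \ref{main}]\label{mt2}
Let $M$ and $N$ be modules over an Artin algebra $\Lambda$ with $\Hom_\Lambda(M,N)=0$.
If $\TT(M)$ or ${}^\perp N$ is not functorially finite, then $M^\perp\cap{}^\perp N$ contains an infinite semibrick.
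\end{maintheorem}

Enomoto \cite[Conjecture 5.12]{E} conjectured that every $\tau$-tilting infinite algebra has an infinite semibrick.
Asai \cite{As2} obtained one from a lattice point outside the $g$-vector fan.
From the same hypothesis, Mousavand--Paquette \cite{MP2} obtained infinitely many stable modules of one dimension over an algebraically closed field.
Theorem \ref{mt2} has no numerical hypothesis, and it places the semibrick in a prescribed subcategory.
It does not settle Enomoto's conjecture, since we do not know whether every $\tau$-tilting infinite algebra has a compact torsion class that is not functorially finite.

One step of our proof resembles an argument of Aihara--Honma \cite[Theorem 2.1]{AH}.
They tensor complexes with a local algebra $R$; this tensors all Hom spaces with $R$, and so preserves the surjectivity conditions that define approximations.
We work with a pair of parallel morphisms $a,b$, replacing them by $a\otimes1+b\otimes x$ for a generator $x$ of $R$.
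For almost all $R$ in a suitable family, the new morphism inherits a given such condition from either of $a$ and $b$, and its cones produce a semibrick.
The remaining work is to find $a$ and $b$, or else a linear form, by a minimality argument in the heart of the torsion class.

The last result collects two applications and a limitation.

\begin{maintheorem}[Corollaries \ref{lattice} and \ref{large}, Example \ref{ring}]
Let $\Lambda$ and $\Gamma$ be Artin algebras.
\begin{enumerate}
\item Every poset isomorphism $\tors\Lambda\to\tors\Gamma$ restricts to an isomorphism between the posets of functorially finite torsion classes.
\item Assume that $\Hom_\Lambda(M,N)=0$. If some nonzero module $X$, possibly of infinite length, satisfies $\Hom_\Lambda(M,X)=0=\Hom_\Lambda(X,N)$, then so does some nonzero module of finite length.
\item There is an artinian triangular matrix ring with a bicompact torsion class that is not functorially finite.
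\end{enumerate}
\end{maintheorem}

In what follows, $\Lambda$ is an Artin algebra over a commutative artinian ring $k$.
Working block by block, we assume that $k$ is local, with maximal ideal $\m$ and residue field $K$.
Modules are finitely generated right modules unless stated otherwise, and form the category $\mod\Lambda$.
We write $|X|$ for the length of $X$ over $k$, and $D$ for the standard duality.
We use the following theorem \cite{AS,S} freely: for a torsion pair $(\T,\F)$ in $\mod\Lambda$, the class $\T$ is functorially finite iff $\F$ is so, iff $\T=\Fac X$ for some module $X$, iff $\F=\Sub Y$ for some module $Y$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Semibricks from local algebras}

This section gives a construction of infinite semibricks.
Let $(\T,\F)$ be any torsion pair in $\mod\Lambda$.

Its \emph{heart} is the full subcategory
\[\HH:=\{Z\in\Db(\mod\Lambda)\mid H^{-1}(Z)\in\F,\ H^0(Z)\in\T,\ H^i(Z)=0\text{ for }i\neq-1,0\}.\]
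It is the heart of a bounded $t$-structure \cite[Chapter I]{HRS}, and has the following standard properties.
\begin{itemize}
\item It is abelian, its short exact sequences are the triangles with all three terms in $\HH$, and $\Hom(Z[1],Z')=0$ for $Z,Z'\in\HH$. Its Hom modules have finite length over $k$.
\item On $\HH$, the functor $H^{-1}$ is left exact and $H^0$ is right exact.
\item The exact sequences $0\to H^{-1}(Z)[1]\to Z\to H^0(Z)\to0$ make $(\F[1],\T)$ a torsion pair in $\HH$. Thus, \emph{in $\HH$}, the class $\T$ is closed under subobjects and $\F[1]$ under quotients.
\item We have $K_0(\HH)=K_0(\Db(\mod\Lambda))=K_0(\mod\Lambda)$.
\end{itemize}
The words \emph{subobject} and \emph{quotient} will refer to $\HH$, while \emph{submodule} and \emph{factor module} refer to $\mod\Lambda$.
A \emph{subquotient} of $Z\in\HH$ is an object $B/A$ with $A\subseteq B\subseteq Z$.
It is \emph{proper} if $(A,B)\neq(0,Z)$.
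We write $X\preceq Z$ if $X$ is isomorphic to a subquotient of $Z$; this relation is transitive.

For each monic irreducible polynomial in $K[x]$, choose a monic lift $p\in k[x]$.
There are infinitely many such $p$, and ``almost all'' will mean all but finitely many of them.
The algebra $R_p:=k[x]/(p)$ is local, and is free over $k$ of rank $\deg p$.
Given $a,b:Z\to Z'$ in $\Db(\mod\Lambda)$, put
\[c_p:=a\otimes1+b\otimes x:\ Z\otimes_kR_p\longrightarrow Z'\otimes_kR_p.\]
We regard $c_p$ as a morphism $Z^{\oplus\deg p}\to Z'^{\oplus\deg p}$ in $\Db(\mod\Lambda)$.

\begin{lemma}\label{local}
Let $h:\Db(\mod\Lambda)\to\mod k$ be a $k$-linear cohomological functor, covariant or contravariant.
If $h(\cone a)=0$ or $h(\cone b)=0$, then $h(\cone c_p)=0$ for almost all $p$.
\end{lemma}
\begin{proof}
Replacing $h$ by $Dh$ if necessary, we assume that $h$ is covariant.
For any morphism $c$, we have $h(\cone c)=0$ iff $h(c)$ is surjective and $h(c[1])$ is injective.
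Moreover, $h(c_p[i])=h(a[i])\otimes1+h(b[i])\otimes x$.
So it suffices to prove the following for maps $\alpha,\beta:V\to V'$ in $\mod k$: if one of them is surjective (injective), then so is $\alpha\otimes1+\beta\otimes x:V\otimes_kR_p\to V'\otimes_kR_p$ for almost all $p$.

Surjectivity can be tested modulo $\m$, and injectivity on the elements annihilated by $\m$.
Both operations commute with $-\otimes_kR_p$, so we may suppose that $k=K$.
The matrix $\alpha+x\beta$ over $K[x]$ has a nonzero minor of the required size $r$, because the coefficients of $1$ and $x^r$ in such a minor are the corresponding minors of $\alpha$ and $\beta$.
Every $p$ that does not divide this minor has the desired property.
\end{proof}

We apply the lemma to an epimorphism and a monomorphism of $\HH$.

\begin{theorem}\label{self}
Assume that some object of $\HH$ is isomorphic to a proper subquotient of itself.
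Then $M^\perp\cap{}^\perp N$ contains an infinite semibrick for all $M\in\T$ and $N\in\F$.
\end{theorem}
\begin{proof}
Let $Z\simeq B/A$ with $A\subseteq B\subseteq Z$ and $(A,B)\neq(0,Z)$.
Put $Z':=Z/A$.
Let $a:Z\to Z'$ be the projection and $b$ the composite $Z\simeq B/A\subseteq Z'$.
Then $\cone a=A[1]$ and $\cone b=Z/B$.

No $c_p$ is invertible.
Indeed, suppose that $Z^{\oplus e}\simeq Z'^{\oplus e}$ for some $e>0$.
An epic or monic endomorphism in $\HH$ is invertible, since endomorphism rings have finite length.
Hence $a^{\oplus e}$ and $b^{\oplus e}$ are invertible, which gives $(A,B)=(0,Z)$.

Put $C_p:=\cone c_p$.
Its cohomology lies in degrees $-2,-1,0$.
As $A$, $Z/B$, $M$ and $N[1]$ belong to $\HH$, the following groups vanish:
\begin{gather*}
H^0(A[1]),\qquad H^{-2}(Z/B),\qquad \Hom(M[1],Z/B),\\
\Hom(A[1],N[1]),\qquad \Hom(A[1],Z/B).
\end{gather*}
By Lemma \ref{local}, almost all $p$ therefore satisfy:
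\begin{enumerate}[(i)]
\item $C_p\simeq E_p[1]$ for a nonzero module $E_p\in M^\perp\cap{}^\perp N$;
\item $\Hom(C_p,Z/B)=0$ and $\Hom(A[1],C_p)=0$.
\end{enumerate}
If $q$ satisfies (ii), then Lemma \ref{local} for $\Hom(C_q,-)$ and $\Hom(-,C_q)$ shows that $C_p$ and $C_q$ are Hom-orthogonal for almost all $p$.
So we can choose $p_1,p_2,\ldots$ inductively, all satisfying (i) and (ii), such that the modules $E_{p_i}$ are pairwise Hom-orthogonal.

The passage to bricks is standard; cf. \cite{MP1}.
Let $B_i$ have minimal length among the images of nonzero endomorphisms of $E_{p_i}$.
Every nonzero endomorphism of $B_i$ is then surjective, so $B_i$ is a brick.
It is both a submodule and a factor module of $E_{p_i}$.
Hence the $B_i$ lie in $M^\perp\cap{}^\perp N$ and are pairwise Hom-orthogonal.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hearts of compact torsion classes}\label{hearts}

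In this section, we assume that $\T=\TT(M)$, so that $\F=M^\perp$.
Our aim is a criterion for the existence of simple objects in $\HH$.
Note that every nonzero module in $\T$ receives a nonzero map from $M$.

We begin with a known fact (cf. \cite{As1}), and include a proof for Artin algebras.

\begin{lemma}\label{simple}
The torsion class $\T$ is generated by a finite semibrick.
The members of any finite semibrick generating $\T$ are simple in $\HH$.
\end{lemma}
\begin{proof}
Choose $M$ of minimal length with $\T=\TT(M)$, and let $J$ be the radical of $\End_\Lambda(M)$.
Each $J^iM/J^{i+1}M$ belongs to $\Fac(M/JM)$, so $M/JM$ generates $\T$.
Hence $J=0$, and the indecomposable summands of $M$ form a semibrick.

Let $\{S_1,\ldots,S_r\}$ be any semibrick generating $\T$.
We claim that every nonzero $g:X\to S_i$ with $X\in\T$ is surjective and has its kernel in $\T$.
Take a nonzero map $f:S_j\to X$.
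If $gf\neq0$, then $gf$ is invertible and $g$ splits.
If $gf=0$, then $g$ factors through $\Coker f$, and the claim follows by induction on $|X|$, since $\Image f\in\T$.

A nonzero subobject of $S_i$ is given by such a map $g$ whose cone $(\Ker g)[1]$ lies in $\HH$.
Then $\Ker g\in\T\cap\F=0$, and so $g$ is invertible.
\end{proof}

From now on we take $M=S_1\oplus\cdots\oplus S_r$ as in the lemma; this changes neither $\T$ nor $M^\perp$.
Write $tX$ for the torsion submodule of a module $X$, fix an integer $d>|M|$, and define three objects of $\HH$:
\[W:=(\Lambda/t\Lambda)[1],\qquad I:=t(D\Lambda),\qquad G:=M\oplus W^{\oplus d}.\]
For $Z\in\HH$, put $\|Z\|:=|H^{-1}(Z)|+|H^0(Z)|$.

\begin{lemma}\label{pieces}
\begin{enumerate}
\item If $Y\in\F$ and $|Y|\leq m$, then $Y[1]$ is a quotient of $W^{\oplus m}$.
If $X\in\T$ and $|X|\leq m$, then $X$ is a subobject of $I^{\oplus m}$.
\item Every $X\in\T$ has a filtration in $\HH$ with at most $|X|$ factors, such that each factor $X'$ is a subobject of $I^{\oplus d}$ and has a subobject $S_i$ with $X'/S_i$ a quotient of $W^{\oplus d}$.
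\item Every $Z\in\HH$ has a filtration with at most $2\|Z\|$ factors, each of which is a quotient of $G$.
\item Every $\varphi:U\to V$ in $\HH$ satisfies $\|\Ker\varphi\|\leq\|U\|+\|V\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) There is a surjection $(\Lambda/t\Lambda)^{\oplus m}\to Y$, and its kernel lies in $\F$.
Shifting gives a short exact sequence in $\HH$.
Similarly, an injection $X\to(D\Lambda)^{\oplus m}$ lands in $I^{\oplus m}$, and $I^{\oplus m}/X$ lies in $\T$.

(2) The module $X$ is filtered by nonzero factor modules $X'=S_i/Y$ of the $S_i$, and this is a filtration in $\HH$ as well.
Since $S_i$ is simple in $\HH$, the map $S_i\to X'$ is monic in $\HH$.
Its cokernel in $\HH$ is its cone $Y[1]$; in particular, $Y\in\F$.
Now apply (1) to $X'$ and $Y$.

(3) Apply (1) to $H^{-1}(Z)$ and (2) to $H^0(Z)$.

(4) Let $L$ and $L'$ be the kernel and the image of $\varphi$.
Then $H^{-1}(L)\subseteq H^{-1}(U)$ and $H^{-1}(L')\subseteq H^{-1}(V)$, and the sequence $H^{-1}(L')\to H^0(L)\to H^0(U)$ is exact.
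\end{proof}

Let $\SSS$ be a Serre subcategory of $\HH$.
We call an object \emph{large} if it does not belong to $\SSS$.
An object need not have a largest subobject in $\SSS$, but the following substitute is enough for us.

\begin{lemma}\label{absorb}
For $U\in\HH$ and $c\geq0$, there is a subobject $U'\in\SSS$ of $U$ that contains every subobject $L\in\SSS$ of $U$ with $\|L\|\leq c$.
\end{lemma}
\begin{proof}
For any $V\in\HH$, the morphisms $G\to V$ with image in $\SSS$ form a finitely generated $k$-module.
The sum $s(V)$ of the images of its generators lies in $\SSS$ and contains the images of all these morphisms.
Define $U_0:=0$ and $U_{j+1}/U_j:=s(U/U_j)$; then $U_j\in\SSS$.

Take a filtration $0=L_0\subseteq\cdots\subseteq L_{2c}=L$ whose factors are quotients of $G$.
If $L_j\subseteq U_j$, then the image of $L_{j+1}$ in $U/U_j$ is a quotient of $G$ lying in $\SSS$, so $L_{j+1}\subseteq U_{j+1}$.
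Thus $U':=U_{2c}$ works.
\end{proof}

Let $U,V\in\HH$.
We say that $(U,V)$ \emph{detects} an object $X$ if there is $\varphi:U\to V$ such that $\Image\varphi$ is large and $\Image\varphi\preceq X$.
The next proposition is the key step.

\begin{proposition}\label{key}
Assume that no object of $\HH$ is isomorphic to a proper subquotient of itself.
If $\SSS\neq\HH$ and one pair $(U,V)$ detects all large objects, then $\HH$ has a large simple object.
\end{proposition}
\begin{proof}
Consider quadruples $(Z,U,V,E)$, where $Z$ is large, $U,V\in\HH$, and $E$ is a $k$-submodule of $\Hom(U,V)$.
For $X\in\HH$, put
\[\Phi(X):=\{\varphi\in E\mid\Image\varphi\text{ is large and }\Image\varphi\preceq X\}.\]
Call the quadruple \emph{admissible} if $\Phi(X)\neq\emptyset$ for every large $X\preceq Z$.
Admissible quadruples exist by assumption.
Choose one with $|E|$ minimal, letting all four entries vary.

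First, $\Phi(X)$ generates $E$ for every large $X\preceq Z$.
Indeed, if $E'$ is the submodule it generates, then $(X,U,V,E')$ is admissible.

Next, let $0\neq\varphi\in E$, and let $\iota:\Ker\varphi\to U$ be the inclusion.
We show that $\Image(\psi\iota)\in\SSS$ for all $\psi\in E$.
Since $\varphi\iota=0$, we have $|E\iota|<|E|$, and so $(Z,\Ker\varphi,V,E\iota)$ is not admissible.
This gives a large $X\preceq Z$ such that $\Image(\psi\iota)\preceq X$ implies $\Image(\psi\iota)\in\SSS$.
Every $\psi\in\Phi(X)$ satisfies $\Image(\psi\iota)\subseteq\Image\psi\preceq X$, whence $\Image(\psi\iota)\in\SSS$.
As $\Phi(X)$ generates $E$, the same holds for all $\psi\in E$.

Let $\psi_1,\ldots,\psi_m$ generate $E$, and put $\overline U:=U/\bigcap_j\Ker\psi_j$.
Each $\varphi\in E$ induces a morphism $\overline\varphi:\overline U\to V$ with the same image.
For $\varphi\neq0$, the object $\Ker\overline\varphi$ embeds in $\bigoplus_j\psi_j(\Ker\varphi)$, so it lies in $\SSS$.
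By Lemmas \ref{pieces}(4) and \ref{absorb}, a single subobject $L\in\SSS$ of $\overline U$ contains $\Ker\overline\varphi$ for all nonzero $\varphi\in E$.

Put $C:=\overline U/L$.
It is large, because $\overline U$ has a large quotient.
It is a quotient of $\Image\varphi$ for every nonzero $\varphi\in E$.
By admissibility, we get
\[C\preceq X\quad\text{for every large }X\preceq Z.\]
In particular, $C\preceq Z$.
Suppose that $C$ has a subobject $C'\neq0,C$.
One of $C'$ and $C/C'$ is large; taking it as $X$, we find that $C$ is isomorphic to a proper subquotient of itself.
This is excluded, so $C$ is simple.
\end{proof}

Compactness of $\T$ supplies half of the detection hypothesis.

\begin{lemma}\label{detect}
If $M\in\SSS$, then there is $V_0\in\HH$ such that $(W^{\oplus d},V_0)$ detects every object having a large subquotient in $\T$.
\end{lemma}
\begin{proof}
By Lemma \ref{absorb}, some subobject $L\in\SSS$ of $I^{\oplus d}$ contains all subobjects isomorphic to one of the $S_i$.
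Put $V_0:=I^{\oplus d}/L$.
A large object of $\T$ has a large subquotient $X'$ as in Lemma \ref{pieces}(2), so that $S_i\subseteq X'\subseteq I^{\oplus d}$.
The image of $X'$ in $V_0$ is large.
It is a quotient of $X'/S_i$, and hence of $W^{\oplus d}$.
\end{proof}

We close the section by returning from $\HH$ to $\mod\Lambda$.
Over a field, the following is a consequence of the correspondences in \cite{KY,AIR}; we give a direct argument.

\begin{proposition}\label{length}
If every object of $\HH$ has finite length, then $\T$ is functorially finite.
\end{proposition}
\begin{proof}
Let $\lambda$ denote the length in $\HH$.
It is a linear form on $K_0(\mod\Lambda)$, so there is a constant $c$ with $\lambda(X)\leq c|X|$ for all $X\in\T$.
By Lemma \ref{pieces}(3), all simple objects of $\HH$ are quotients of $G$, so there are finitely many.

Call an object \emph{$S$-local} if it has a unique maximal subobject, with simple quotient $S$.
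If $X\in\T$ is $S$-local, then a composition series of $I$ in $\HH$ gives
\[|X|=|\Hom(X,D\Lambda)|=|\Hom(X,I)|\leq\lambda(I)\cdot|\End(S)|.\]
Hence, whenever $\T$ contains an $S$-local object, it contains one with $\lambda$ maximal, say $Q_S$.

Let $X\in\T$ be $S$-local, and take a minimal subobject $L$ of the pullback $Q_S\times_SX$ that maps onto $S$.
Then $L$ is $S$-local, and it lies in $\T$ since it is a subobject of $Q_S\oplus X$.
Both $L\to Q_S$ and $L\to X$ are epic, and the first is invertible by maximality.
So $X$ is a quotient of $Q_S$.

Every object of $\T$ is a finite sum of local subobjects, which lie in $\T$.
It is therefore a quotient of a direct sum of copies of $Q:=\bigoplus_SQ_S$.
As $H^0$ is right exact, we obtain $\T=\Fac Q$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bicompact torsion classes}

In this section, we prove the main theorems.
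We first recall some facts on stability \cite{K}.

Let $\theta:K_0(\mod\Lambda)\to\mathbb{Z}$ be a linear form.
The modules all of whose factor modules $X$ satisfy $\theta(X)\geq0$ form a torsion class $\overline{\T}_\theta$.
A module $X\in\overline{\T}_\theta$ with $\theta(X)=0$ is called \emph{semistable}.
The semistable modules form an abelian length category.
Its simple objects, the \emph{stable} modules, form a semibrick.

We also need the theorem on the noncommutative rank of a space of matrices \cite{FR,IQS}, in the following form.
Let $V,V'$ be finite dimensional vector spaces over an infinite field, and $\B$ a linear space of maps $V\to V'$.
For a subspace $U\subseteq V$, put $\B U:=\sum_{\beta\in\B}\beta(U)$.
If $\codim\B U\leq\codim U$ for all $U$, then for some $\ell>0$ there is an $\ell\times\ell$ matrix with entries in $\B$ that gives a surjection $V^{\oplus\ell}\to V'^{\oplus\ell}$.

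Over an algebraically closed field, the next lemma is due to Fei \cite{F} and Asai--Iyama \cite{AI}.

\begin{lemma}\label{rank}
For every $M'\in\overline{\T}_\theta$, there is a module $N'$ such that $\Hom_\Lambda(M',N')=0$, and $\Hom_\Lambda(Y,N')\neq0$ whenever $\theta(Y)<0$.
\end{lemma}
\begin{proof}
After multiplying $\theta$ by a positive integer, we can write $\theta=|\Hom_\Lambda(P_0,-)|-|\Hom_\Lambda(P_1,-)|$ with $P_0,P_1$ projective.
Put $X:=M'/\m M'$, $V:=\Hom_\Lambda(P_0,X)$ and $V':=\Hom_\Lambda(P_1,X)$.
Let $\B$ be the $K$-space of maps $V\to V'$ induced by $\Hom_\Lambda(P_1,P_0)$.

For a subspace $U\subseteq V$, let $L\subseteq X$ be the sum of the images of its elements.
Then $U\subseteq\Hom_\Lambda(P_0,L)$, and $\B U=\Hom_\Lambda(P_1,L)$ since $P_1$ is projective.
As $\theta(X/L)\geq0$, we get
\[\codim\B U=|\Hom_\Lambda(P_1,X/L)|\leq|\Hom_\Lambda(P_0,X/L)|\leq\codim U.\]
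So there is a surjective square matrix over $\B$ when $K$ is infinite.
If $K$ is finite, then the same argument for $X^{\oplus e}$ proves the inequality over the extension of degree $e$, for every $e$, and hence over the algebraic closure.
We obtain a surjective matrix over a finite extension, and restrict scalars to $K$.

By Nakayama's lemma, we thus have $f:P_1^{\oplus\ell}\to P_0^{\oplus\ell}$ with $\Hom_\Lambda(f,M')$ surjective.
Put $N':=\Ker\nu f$, where $\nu$ is the Nakayama functor.
Then $\Hom_\Lambda(Y,N')\simeq D\Coker\Hom_\Lambda(f,Y)$ for every module $Y$.
This vanishes for $Y=M'$, and is nonzero if $\theta(Y)<0$.
\end{proof}

We are now ready to prove Theorem \ref{mt2}.

\begin{theorem}\label{main}
Let $M$ and $N$ be modules with $\Hom_\Lambda(M,N)=0$.
Assume that $M^\perp\cap{}^\perp N$ contains no infinite semibrick.
Then the heart of $\TT(M)$ is a length category, and both $\TT(M)$ and ${}^\perp N$ are functorially finite.
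\end{theorem}
\begin{proof}
The assertion on ${}^\perp N$ follows from that on $\TT(M)$, applied to the pair $(DN,DM)$ over $\Lambda^{\rm op}$.
So we put $\T:=\TT(M)$ and keep the notation of Section \ref{hearts}; note that $N\in\F$.
By Proposition \ref{length}, it is enough to show that $\HH$ is a length category.

Suppose that it is not.
By Lemma \ref{pieces}(3), a Serre subcategory of $\HH$ is proper iff it does not contain $G$.
Hence Zorn's lemma gives a maximal proper Serre subcategory $\SSS$ containing all objects of finite length.
In particular, $M\in\SSS$ and no simple object is large.
By Theorem \ref{self}, no object of $\HH$ is isomorphic to a proper subquotient of itself.
Proposition \ref{key} therefore says that
\begin{equation}\tag{$*$}
\text{no pair $(U,V)$ detects all large objects.}
\end{equation}
We contradict this in three steps.

\emph{Step 1: the quotient $\HH/\SSS$ is a length category.}
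By $(*)$ and Lemma \ref{detect}, there is a large object $Z$ with no large subquotient in $\T$.
Let $L\subseteq L'\subseteq Z$ be subobjects with $H^{-1}(L)=H^{-1}(L')$.
Then $L'/L$ is a quotient of $H^0(L')$, which is a subquotient of $Z$ in $\T$; so $L'/L\in\SSS$.
It follows that a chain of subobjects of $Z$ has at most $|H^{-1}(Z)|$ large factors.
That is, $Z$ has finite length in $\HH/\SSS$.
The objects with this property form a Serre subcategory strictly containing $\SSS$, which must be $\HH$.

The length in $\HH/\SSS$ now defines a linear form $\theta$ on $K_0(\HH)=K_0(\mod\Lambda)$.
It is nonnegative on $\T$, so $\T\subseteq\overline{\T}_\theta$, and $M$ is semistable.
For $Y\in\F$ we have $\theta(Y)\leq0$, with strict inequality iff $Y[1]$ is large.

\emph{Step 2: there are only finitely many stable modules up to isomorphism.}
Let $N_0$ be the largest submodule of $N$ in $\overline{\T}_\theta$.
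It lies in $\F$, so it is semistable.
Let $B$ be stable.
Every map $B\to N$ lands in $N_0$.
Thus, if $\Hom_\Lambda(M,B)\neq0$ or $\Hom_\Lambda(B,N)\neq0$, then $B$ is a composition factor of $M\oplus N_0$ in the category of semistable modules.
The other stable modules form a semibrick in $M^\perp\cap{}^\perp N$, which is finite by assumption.

\emph{Step 3: some pair detects all large objects.}
Let $M'$ be the direct sum of $M$ and all stable modules, and take $N'$ as in Lemma \ref{rank}.
Then $N'\in\F$.
Every nonzero submodule $Y'$ of $N'$ satisfies $\theta(Y')<0$.
Indeed, all submodules of $N'$ have $\theta\leq0$, so otherwise $Y'$ would be semistable and would contain a stable module, contrary to $\Hom_\Lambda(M',N')=0$.

Let $Y\in\F$ with $Y[1]$ large.
Since $\theta(Y)<0$, there is a nonzero morphism $Y[1]\to N'[1]$.
By Lemma \ref{pieces}(1), some composite $\varphi:W\to Y[1]\to N'[1]$ is nonzero.
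Its image in $\HH$ is a quotient of $W$, so it has the form $Y'[1]$ with $0\neq Y'\in\F$.
As $H^{-1}$ is left exact, $Y'$ is a submodule of $N'$.
Hence $\Image\varphi$ is large, and clearly $\Image\varphi\preceq Y[1]$.
So $(W,N'[1])$ detects $Y[1]$.

For any large object $X$, one of $H^0(X)$ and $H^{-1}(X)[1]$ is large.
Together with Lemma \ref{detect}, this shows that $(W^{\oplus d},V_0\oplus N'[1])$ detects all large objects, contradicting $(*)$.
\end{proof}

Asai's conjecture is the case $M^\perp\cap{}^\perp N=0$.

\begin{theorem}\label{bicompact}
The following are equivalent for a torsion class $\T$ of $\mod\Lambda$:
\begin{enumerate}
\item $\T$ is functorially finite;
\item $\T$ is bicompact;
\item $\T$ is a compact element of both the complete lattice $\tors\Lambda$ and its opposite.
\end{enumerate}
\end{theorem}
\begin{proof}
If (1) holds, then $\T=\Fac M$ and $\F=\Sub N$ for some $M$ and $N$, so $\T=\TT(M)={}^\perp N$.
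Conversely, this equality gives $M^\perp\cap{}^\perp N=\F\cap\T=0$, and Theorem \ref{main} applies.

The join of a directed family of torsion classes is its union, and $\T$ is the directed union of the classes $\TT(X)$ with $X\in\T$.
So the compact elements of $\tors\Lambda$ are exactly the classes $\TT(M)$.
This and its dual show that (2) and (3) are equivalent.
\end{proof}

Write $\ftors\Lambda$ for the poset of functorially finite torsion classes.
For a finite dimensional algebra, it is isomorphic to the poset of support $\tau$-tilting modules \cite{AIR}.

\begin{corollary}\label{lattice}
\begin{enumerate}
\item For Artin algebras $\Lambda$ and $\Gamma$, every poset isomorphism $\tors\Lambda\to\tors\Gamma$ restricts to an isomorphism $\ftors\Lambda\to\ftors\Gamma$.
\item If a nonempty interval $[\TT(M),{}^\perp N]$ of $\tors\Lambda$ has fewer than $2^{\aleph_0}$ elements, then both of its ends are functorially finite.
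\item If $\Lambda$ has no infinite semibrick, then $\ftors\Lambda$ is a sublattice of $\tors\Lambda$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Condition (3) of Theorem \ref{bicompact} involves only the order.

(2) Let $\B$ be a semibrick in $M^\perp\cap{}^\perp N$.
For $\B'\subseteq\B$, the torsion class generated by $M$ and $\B'$ lies in the interval and meets $\B$ exactly in $\B'$.
So $\B$ is finite, and Theorem \ref{main} applies.

(3) Theorem \ref{main} with $N=0$ or $M=0$ shows that all compact and all cocompact torsion classes are functorially finite.
The former are closed under finite joins, and the latter under finite meets.
\end{proof}

The next application concerns modules of infinite length.

\begin{corollary}\label{large}
Let $M,N\in\mod\Lambda$ with $\Hom_\Lambda(M,N)=0$.
Assume that there is a nonzero module $X$, not necessarily finitely generated, with $\Hom_\Lambda(M,X)=0=\Hom_\Lambda(X,N)$.
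Then there is such a module in $\mod\Lambda$.
\end{corollary}
\begin{proof}
Suppose that $M^\perp\cap{}^\perp N=0$ in $\mod\Lambda$.
Then $\TT(M)={}^\perp N$, so every module in $\F:=M^\perp$ is filtered by submodules of $N$.
By Theorem \ref{bicompact}, there is a right $\F$-approximation $N'\to D\Lambda$.
The finitely generated submodules $X_i$ of $X$ lie in $\F$, so the maps $\Hom_\Lambda(X_i,N')\to\Hom_\Lambda(X_i,D\Lambda)$ are surjective.
Inverse limits over directed sets are exact on $k$-modules of finite length.
Hence $\Hom_\Lambda(X,N')$ maps onto $\Hom_\Lambda(X,D\Lambda)\neq0$.
The filtration of $N'$ now gives $\Hom_\Lambda(X,N)\neq0$, a contradiction.
\end{proof}

We end with an example showing that Theorem \ref{bicompact} does not extend to artinian rings.
The use of differential fields goes back to Cozzens \cite{C}, and bimodules of this kind were studied by Ringel \cite{R}.

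\begin{example}\label{ring}
Let $(L,\delta)$ be a differentially closed field of characteristic zero, so that every square linear system $\delta y=Ay$ has a nonzero solution.
Let $B:=L\oplus Lz$ be the $(L,L)$-bimodule with $z\lambda=\lambda z+\delta(\lambda)$, and put
\[\Gamma:=\begin{pmatrix}L&0\\ B&L\end{pmatrix}.\]
This ring is left and right artinian.
A finitely generated left $\Gamma$-module is a quadruple $X=(V,V',a,b)$, where $V$ and $V'$ are finite dimensional $L$-spaces, $a:V\to V'$ is linear, and $b:V\to V'$ is additive with $b(\lambda v)=\lambda b(v)+\delta(\lambda)a(v)$.
Put $M:=(L,L,0,1)$ and $N:=(L,L,1,\delta)$.
\begin{enumerate}[(i)]
\item The torsion class $\TT(M)$ is bicompact.
Indeed, $\Hom_\Gamma(M,X)\simeq\Ker a$, so $\Hom_\Gamma(M,N)=0$.
Let $X\neq0$ with $a$ injective, and choose a linear retraction $\rho$ of $a$.
If $V\neq0$, then the equation $f\rho b=\delta f$ for a linear form $f$ on $V$ is a square linear system, and a nonzero solution gives a morphism $(f,f\rho):X\to N$.
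If $V=0$, then any nonzero linear form on $V'$ gives a morphism $X\to N$.
Thus $M^\perp\cap{}^\perp N=0$, and $\TT(M)={}^\perp N$.

\item It is not functorially finite.
Let $J$ be the nilpotent Jordan block of size $m$, and put $M_m:=(L^m,L^m,J,1+J\delta)$, where $\delta$ acts on each coordinate.
We have $M=M_1\subset M_2\subset\cdots$ with $M_m/M_1\simeq M_{m-1}$, so $M_m\in\TT(M)$.
Every nonzero map $M\to M_m$ has image $M_1$.
By induction, the only nonzero submodules of $M_m$ in $\TT(M)$ are $M_1,\ldots,M_m$.
If $\Gamma\to X$ were a left $\TT(M)$-approximation, then $M_m$ would be a sum of images of $X$.
These form a chain, so $M_m$ would be a factor module of $X$ for every $m$, which is impossible.
\end{enumerate}
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{AAAA}

\bibitem[AIR]{AIR}
{\sc T. Adachi, O. Iyama and I. Reiten},
$\tau$-tilting theory.
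{\it Compos. Math.} {\bf 150} (2014), no. 3, 415--452.

\bibitem[AH]{AH}
{\sc T. Aihara and T. Honma},
$\tau$-tilting finite triangular matrix algebras.
{\it J. Pure Appl. Algebra} {\bf 225} (2021), no. 12, 106785.

\bibitem[As1]{As1}
{\sc S. Asai},
Semibricks.
{\it Int. Math. Res. Not. IMRN} 2020, no. 16, 4993--5054.

\bibitem[As2]{As2}
{\sc S. Asai},
Bicompact torsion classes and conjectures on brick infinite algebras.
Preprint (2026), arXiv: 2604.04505.

\bibitem[AI]{AI}
{\sc S. Asai and O. Iyama},
Semistable torsion classes and canonical decompositions in Grothendieck groups.
{\it Proc. Lond. Math. Soc. (3)} {\bf 129} (2024).

\bibitem[AS]{AS}
{\sc M. Auslander and S. O. Smal\o},
Almost split sequences in subcategories.
{\it J. Algebra} {\bf 69} (1981), 426--454.

\bibitem[C]{C}
{\sc J. H. Cozzens},
Homological properties of the ring of differential polynomials.
{\it Bull. Amer. Math. Soc.} {\bf 76} (1970), 75--79.

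\bibitem[DIJ]{DIJ}
{\sc L. Demonet, O. Iyama and G. Jasso},
$\tau$-tilting finite algebras, bricks and $g$-vectors.
{\it Int. Math. Res. Not. IMRN} 2019, no. 3, 852--892.

\bibitem[E]{E}
{\sc H. Enomoto},
Monobrick, a uniform approach to torsion-free classes and wide subcategories.
{\it Adv. Math.} {\bf 393} (2021), 108113.

\bibitem[F]{F}
{\sc J. Fei},
Tropical $F$-polynomials \& general presentations.
{\it J. Lond. Math. Soc. (2)} {\bf 107} (2023), 2079--2120.

\bibitem[FR]{FR}
{\sc M. Fortin and C. Reutenauer},
Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank.
{\it S\'em. Lothar. Combin.} {\bf 52} (2004), Art. B52f.

\bibitem[HRS]{HRS}
{\sc D. Happel, I. Reiten and S. O. Smal\o},
Tilting in abelian categories and quasitilted algebras.
{\it Mem. Amer. Math. Soc.} {\bf 120} (1996), no. 575.

\bibitem[IQS]{IQS}
{\sc G. Ivanyos, Y. Qiao and K. V. Subrahmanyam},
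Non-commutative Edmonds' problem and matrix semi-invariants.
{\it Comput. Complexity} {\bf 26} (2017), 717--763.

\bibitem[K]{K}
{\sc A. D. King},
Moduli of representations of finite dimensional algebras.
{\it Quart. J. Math. Oxford Ser. (2)} {\bf 45} (1994), 515--530.

\bibitem[KY]{KY}
{\sc S. Koenig and D. Yang},
Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras.
{\it Doc. Math.} {\bf 19} (2014), 403--438.

\bibitem[MP1]{MP1}
{\sc K. Mousavand and C. Paquette},
Hom-orthogonal modules and brick-Brauer--Thrall conjectures.
{\it J. Algebra} {\bf 686} (2026), 650--676.

\bibitem[MP2]{MP2}
{\sc K. Mousavand and C. Paquette},
A proof of the second brick-Brauer--Thrall conjecture for $E$-infinite algebras.
Preprint (2026), arXiv: 2609.31417.

\bibitem[R]{R}
{\sc C. M. Ringel},
Representations of $K$-species and bimodules.
{\it J. Algebra} {\bf 41} (1976), 269--302.

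\bibitem[S]{S}
{\sc S. O. Smal\o},
Torsion theories and tilting modules.
{\it Bull. London Math. Soc.} {\bf 16} (1984), 518--522.

\end{thebibliography}
\end{document}
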